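\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\let\eps=\varepsilon

\begin{document}
\title[Statistical stability of Lorenz attractors]{An elementary proof of statistical stability for Lorenz attractors with a $C^{1+\alpha}$ stable foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lorenz flow, statistical stability, $p$-variation.}
\subjclass{Primary 37A05, 37C10, 37E05}
\begin{abstract}
We give a short proof of the theorem of Bahsoun and Ruziboev on existence, uniqueness and continuity of SRB measures for Lorenz attractors with a $C^{1+\alpha}$ stable foliation. It rests on one self-improving inequality and uses neither spectral theory nor entropy.
\end{abstract}
\maketitle
\tableofcontents

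\section{Introduction}
The equations
\begin{equation}\label{LS}
\dot x=10(y-x),\qquad \dot y=28x-y-xz,\qquad \dot z=xy-\tfrac83z
\end{equation}
of Lorenz \cite{Lo} are the standard example of a chaotic flow whose attractor contains an equilibrium. Their rigorous study goes through the geometric models of \cite{ABS,GW}, and Tucker \cite{Tu} showed that \eqref{LS} has the structure of such a model. These attractors carry a unique SRB measure \cite{APPV}, and they are called statistically stable if this measure moves continuously with the vector field. Alves and Soufi \cite{AS} proved statistical stability when the stable foliation is $C^2$; see \cite{GL} for related results on Poincar\'e maps. The regularity known for \eqref{LS} is $C^{1+\alpha}$ \cite{AM}, and this case was treated by Bahsoun and Ruziboev \cite{BR}.

Two routes to their result are known to us. The one in \cite{BR}, which is also taken in \cite{FS}, lets the transfer operators of the quotient interval maps act on Keller's space of generalised bounded variation \cite{K}. It needs a uniform Lasota--Yorke inequality on that space, a perturbation estimate in a mixed norm and the spectral stability theorem of \cite{KL}. The SRB measures are then taken from \cite{APPV}, and the passage from the interval to the flow from \cite{AS}. The second route, due to Ara\'ujo \cite{Ar1,Ar2}, avoids the interval maps and covers much more general attracting sets of $C^2$ vector fields. Its final step is short, but its inputs are deep: the existence theory of physical measures, their characterisation by the entropy formula \cite{LeY}, and a robust form of expansiveness.

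\bigskip

Here we prove both parts of the theorem of \cite{BR} directly from its hypotheses. The only result we take from ergodic theory is Birkhoff's theorem. Let $A_n$ be the sum of the $(1/\alpha)$-variations of the derivatives of the inverse branches of the $n$th iterate of the interval map, maximised over the family. The chain rule and H\"older's inequality give
$$
A_{n+k}\le 2b_k^{\alpha}A_k^{1-\alpha}\,A_n+\text{const}(k),
$$
where $b_k$ decays exponentially. Because $1-\alpha<1$, this inequality alone forces $A_n$ to be bounded. The bound yields bounded invariant densities and ergodicity. Existence, uniqueness and continuity of the SRB measures then come from one lemma on weak limits.

Several ingredients are borrowed. For $\alpha=1$ the inequality above is that of Lasota and Yorke \cite{LY}, summed over cylinders as in Rychlik \cite{Ry}. The use of $p$-variation for interval maps goes back to Wong \cite{W}; see also \cite{Kl1}, and \cite{Bu,Li} for other substitutes for Keller's space. Lemma \ref{branch} is a routine estimate, which corresponds to \cite[Lemmas 3.1 and 3.2]{BR}. Ergodicity is obtained by finding intervals inside invariant sets, an idea of Li and Yorke \cite{LiY}. Comparing time averages along stable leaves and truncating the return time are standard devices \cite{APPV,AS}, and the uniqueness of lifted measures is studied in general in \cite{BM,Kl2}. The step that we have not found elsewhere is the inequality for $\alpha<1$ together with the way it improves itself (Lemma \ref{recursion} and Proposition \ref{bounded}).

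\bigskip

Section \ref{setup} describes the flows and states the result (Theorem \ref{main}). Section \ref{pf} contains the proof, first for the interval maps and then for the flows.

\section{Setup and statement of main result}\label{setup}
\subsection{The geometric Lorenz flow}
Let $I=[-\frac12,\frac12]$, let $m$ be Lebesgue measure on $I$, and put $\Sigma=I\times I\times\{1\}$. We fix a geometric Lorenz vector field $X_0$ on $\mathbb R^3$ as in \cite[\S2.1]{BR}. It has a saddle at the origin, whose local stable manifold cuts $\Sigma$ along $\Gamma_0=\{x=0\}$. The Poincar\'e map is a skew product
$$
F_0:\Sigma\setminus\Gamma_0\to\Sigma,\qquad F_0(x,y)=(T_0(x),g_0(x,y)),
$$
which contracts the segments $\{x=\text{const}\}$. The map $T_0$ is transitive and expanding, with two increasing branches. On each of them $1/T_0'$ is $\alpha$-H\"older, where $0<\alpha\le1$. Throughout, $p=1/\alpha$.

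\subsection{Functions of bounded $p$-variation}
For a real function $f$ on an interval $J$ put
$$
V(f;J)=\sup\Big\{\Big(\sum_{i=1}^n|f(x_i)-f(x_{i-1})|^p\Big)^{1/p}:\ x_0<\dots<x_n\text{ in }J\Big\},
$$
and write $V(f)=V(f;\mathbb R)$. The following facts are immediate from the definition and Minkowski's inequality.
\begin{itemize}
\item[(V1)] $V$ is a seminorm, and $V(fu)\le\sup|f|\,V(u)+V(f)\sup|u|$.
\item[(V2)] $V(f\circ\psi;J')\le V(f;J)$ if $\psi:J'\to J$ is monotone.
\item[(V3)] $\sum_iV(f;J_i)^p\le V(f)^p$ if the intervals $J_i$ have disjoint interiors.
\item[(V4)] $\sup_Jf\le\inf_Jf+V(f;J)$.
\end{itemize}
Let $\mathcal Q_N$ be the partition of $I$ into $N$ equal intervals. By (V3), (V4) and H\"older's inequality,
\begin{equation}\label{grid}
\frac1N\sum_{J\in\mathcal Q_N}\Big(\sup_Jf-\inf_Jf\Big)\le N^{-\alpha}V(f).
\end{equation}

\subsection{Perturbations: the family $\mathcal X$}\label{family}
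Let $\mathcal X=(X_\eps)_{\eps\ge0}$ be a family of vector fields with $X_\eps\to X_0$ in the $C^1$ topology as $\eps\to0$, and let $X_\eps^t$ be the flow of $X_\eps$. We keep the lettering of the hypotheses in \cite[\S2.3]{BR}, and list the parts that we use. The constants in g)--j) do not depend on $\eps$.
\begin{itemize}
\item[a)] The flows have a common bounded open trapping region $U\supset\Sigma$. The maximal invariant set in $U$ is an attractor containing a hyperbolic saddle.
\item[b)] $\Sigma$ is a cross-section, with return time $\tau_\eps>0$ and Poincar\'e map $F_\eps$, both defined outside a curve $\Gamma_\eps$.
\item[c)] $F_\eps$ preserves a $C^{1+\alpha}$ foliation of $\Sigma$ and contracts its leaves uniformly.
\item[d)] The projection $\pi_\eps:\Sigma\to I$ along the leaves satisfies $\pi_\eps\circ F_\eps=T_\eps\circ\pi_\eps$.
\item[e)] $T_\eps$ is transitive. It is increasing and $C^1$ on each of $I_{1,\eps}=(-\frac12,O_\eps)$ and $I_{2,\eps}=(O_\eps,\frac12)$, and $\Gamma_\eps=\pi_\eps^{-1}(O_\eps)$.
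\item[f)] $O_\eps\to O_0=0$ as $\eps\to0$.
\item[g)] $(T_\eps^n)'\ge C\theta^n$ wherever it is defined, with $\theta>1$ and $0<C\le1$.
\item[h)] $V(1/T_\eps';I_{i,\eps})\le W$ for $i=1,2$.
\item[i)] Let $\mathcal P_\eps^{(n)}$ be the set of $n$-cylinders, that is, of nonempty intervals of the form $\bigcap_{j=0}^{n-1}T_\eps^{-j}I_{i_j,\eps}$. Each $n$-cylinder has length at least $\delta_n>0$.
\item[j)] $\tau_\eps\le C'L_\eps$, where $L_\eps(\xi)=-\log|\pi_\eps(\xi)-O_\eps|\in[0,\infty]$.
\end{itemize}
The field $X_0$ satisfies these conditions, since an $\alpha$-H\"older function on a bounded interval has finite $p$-variation.

The terms have their usual meaning. In b), the flow is transverse to $\Sigma$, and every forward orbit in $U$ meets $\Sigma$ unless it lies in the stable manifold of the saddle. As always for transverse sections, $\tau_\eps$ and $F_\eps$ are continuous off $\Gamma_\eps$, and
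\begin{equation}\label{cont}
\tau_\eps\to\tau_0\ \text{ and }\ F_\eps\to F_0\quad\text{uniformly on compact subsets of }\Sigma\setminus\Gamma_0.
\end{equation}
In e), transitivity means that for any nonempty open intervals $J,J'\subset I$ the open set $J\cap T_\eps^{-n}J'$ is nonempty for some $n\ge0$.

In \cite{BR}, d) is written as $F_\eps(x,y)=(T_\eps(x),g_\eps(x,y))$, so that $\pi_\eps(x,y)=x$. We also allow the leaves to move continuously with $\eps$. What we use is that $\pi_\eps$ is a $C^1$ submersion, that it is the identity on a copy of $I$ in $\Sigma$, and that $\pi_\eps\to\pi_0$ uniformly.

\begin{remark}
Conditions e) and f) of \cite{BR} also prescribe the one-sided limits of $T_\eps$ and $T_\eps'$ at $O_\eps$, and bound the $C^1$ distance from $T_\eps$ to $T_0$ away from the discontinuities. We do not need this information. As in \cite{BR}, $T_\eps'$ may be unbounded, and no relation between $\theta$ and $\alpha$ is assumed.
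\end{remark}

\subsection{Statement of the main result}
The basin of an $X_\eps^t$-invariant probability measure $\mu$ is the set of $\xi\in U$ such that
$$
\lim_{t\to\infty}\frac1t\int_0^t\varphi(X_\eps^s\xi)\,ds=\int\varphi\,d\mu
\quad\text{for all continuous }\varphi:\mathbb R^3\to\mathbb R.
$$
Following \cite{AS}, we call $\mu$ an SRB measure if its basin has positive volume.

\begin{theorem}[{\cite[Theorem 2.2]{BR}}]\label{main}
For the family $\mathcal X$ the following hold.
\begin{itemize}
\item[1)] Each $X_\eps$ has exactly one SRB measure $\mu_\eps$. Its basin has full volume in $U$.
\item[2)] $\displaystyle\lim_{\eps\to0}\int\varphi\,d\mu_\eps=\int\varphi\,d\mu_0$ for every continuous $\varphi:\mathbb R^3\to\mathbb R$.
\end{itemize}
\end{theorem}

\begin{remark}
The measure considered in \cite{APPV,BR} is the suspension of an $F_\eps$-invariant probability measure with absolutely continuous projection to $I$. By Proposition \ref{section} and formula \eqref{mu} it coincides with our $\mu_\eps$.
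\end{remark}

\section{Proofs}\label{pf}
We omit the subscript $\eps$ while it is fixed.

\subsection{A uniform bound for the 1-d family}
There are at most $2^n$ cylinders in $\mathcal P^{(n)}$, and they cover $I$ up to a finite set. For $Z\in\mathcal P^{(n)}$ let $\psi_Z:T^nZ\to Z$ be the inverse branch of $T^n$, and define
$$
w_Z=\psi_Z'\ \text{ on }T^nZ,\qquad w_Z=0\ \text{ on }\mathbb R\setminus T^nZ.
$$
Thus $w_Z$ is the density of $T^n_*(m|_Z)$. It vanishes outside $I$, so (V4) gives
\begin{equation}\label{mass}
m(Z)=\int w_Z\,dm\le\sup w_Z\le V(w_Z).
\end{equation}
Our aim is to bound the sequence
$$
A_n=\sup_\eps\sum_{Z\in\mathcal P_\eps^{(n)}}V(w_Z),\qquad n\ge1.
$$
We begin with a single term.

\begin{lemma}\label{branch}
For all $\eps$ and all $Z\in\mathcal P_\eps^{(n)}$,
$$
V(w_Z)\le b_n:=(\theta WC^{-2}+2C^{-1})\,n\theta^{-n}.
$$
\end{lemma}
\begin{proof}
Put $G_j=1/(T^j)'$, so that $0\le G_j\le C^{-1}\theta^{-j}$ for $j\ge0$. For $x,y\in Z$ the chain rule gives the telescoping sum
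$$
G_n(x)-G_n(y)=\sum_{j=0}^{n-1}G_j(x)\big(G_1(T^jx)-G_1(T^jy)\big)G_{n-1-j}(T^{j+1}y).
$$
For $j<n$, $T^j$ maps $Z$ monotonically into $I_1$ or $I_2$. Hence h) and Minkowski's inequality give $V(G_n;Z)\le nWC^{-2}\theta^{1-n}$. On $T^nZ$ we have $w_Z=G_n\circ\psi_Z$, and the extension by zero adds at most $2\sup G_n$ to the $p$-variation.
\end{proof}

By \eqref{mass} and Lemma \ref{branch},
\begin{equation}\label{crude}
1\le A_n\le2^nb_n.
\end{equation}

\begin{lemma}\label{recursion}
Let $\kappa_k=2b_k^\alpha A_k^{1-\alpha}$. For all $n,k\ge1$,
$$
A_{n+k}\le\kappa_kA_n+b_k/\delta_k.
$$
\end{lemma}
\begin{proof}
Fix $\eps$. The $(n+k)$-cylinders are the nonempty sets $Z\cap T^{-n}Y$ with $Z\in\mathcal P^{(n)}$ and $Y\in\mathcal P^{(k)}$. Extend $\psi_Y$ to a monotone map $\mathbb R\to\overline Y$, constant on each side of $T^kY$. By the chain rule,
$$
w_{Z\cap T^{-n}Y}=w_Y\cdot(w_Z\circ\psi_Y)\quad\text{on }\mathbb R.
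$$
By i), $\inf_{\overline Y}w_Z\le\delta_k^{-1}\int_Yw_Z\,dm$. Using (V1) and (V2), and then \eqref{mass} and (V4), we get
\begin{align*}
V(w_{Z\cap T^{-n}Y})&\le(\sup w_Y)\,V(w_Z;\overline Y)+V(w_Y)\sup_{\overline Y}w_Z\\
&\le2V(w_Y)\,V(w_Z;\overline Y)+\frac{b_k}{\delta_k}\int_Yw_Z\,dm.
\end{align*}
Since $V(w_Y)\le b_k^\alpha V(w_Y)^{1-\alpha}$, H\"older's inequality and (V3) give
\begin{align*}
\sum_YV(w_Y)\,V(w_Z;\overline Y)
&\le b_k^\alpha\Big(\sum_YV(w_Y)\Big)^{1-\alpha}\Big(\sum_YV(w_Z;\overline Y)^p\Big)^{\alpha}\\
&\le b_k^\alpha A_k^{1-\alpha}V(w_Z).
\end{align*}
Therefore $\sum_YV(w_{Z\cap T^{-n}Y})\le\kappa_kV(w_Z)+(b_k/\delta_k)\,m(Z)$. Sum over $Z$ and take the supremum over $\eps$.
\end{proof}

\begin{proposition}\label{bounded}
$A:=\sup_nA_n$ is finite. In particular, $(T_\eps^n)_*m\le Am$ for all $n$ and $\eps$.
\end{proposition}
\begin{proof}
Let $R=\limsup_nA_n^{1/n}$. By \eqref{crude}, $1\le R<\infty$. Since
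$$
\limsup_{k\to\infty}\kappa_k^{1/k}=\theta^{-\alpha}R^{1-\alpha}<R,
$$
we can fix $k$ with $\kappa_k<R^k$. Iterating Lemma \ref{recursion} gives, for $1\le r\le k$ and $j\ge1$,
\begin{equation}\label{iterate}
A_{r+jk}\le\kappa_k^jA_r+\frac{b_k}{\delta_k}\big(1+\kappa_k+\dots+\kappa_k^{j-1}\big).
\end{equation}
Hence $R^k\le\max\{1,\kappa_k\}$. As $\kappa_k<R^k$, this forces $R=1$. But then $\kappa_k<1$, and \eqref{iterate} shows that $(A_n)$ is bounded. Finally, the density of $T^n_*m$ is $\sum_Zw_Z$, which is at most $A_n$ by \eqref{mass}.
\end{proof}

\subsection{Ergodicity of the 1-d maps}
\begin{lemma}\label{ergodic}
If $E\subset I$ is a Borel set and $T_\eps^{-1}E=E$ modulo $m$-null sets, then $m(E)\in\{0,1\}$.
\end{lemma}
\begin{proof}
The $n$-cylinders have length at most $b_n\to0$, so there are unions $E_n$ of $n$-cylinders with $m(E\triangle E_n)\to0$. The density $f_n=\sum_{Z\subset E_n}w_Z$ of $T^n_*(m|_{E_n})$ satisfies
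$$
V(f_n)\le A,\qquad\int f_n\,dm\to m(E),\qquad\int_{I\setminus E}f_n\,dm=m(E_n\setminus E)\to0.
$$
Suppose that $m(J\setminus E)>0$ for every nondegenerate interval $J\subset I$. Then $\inf_Jf_n\to0$ for each such $J$, and \eqref{grid} gives
$$
m(E)\le\limsup_{n\to\infty}\frac1N\sum_{J\in\mathcal Q_N}\sup_Jf_n\le AN^{-\alpha}
$$
for every $N$. So $m(E)=0$.

Thus every invariant set of positive measure contains an interval modulo null sets. If $0<m(E)<1$, we obtain open intervals $J\subset E$ and $J'\subset I\setminus E$, modulo null sets. Then $J\cap T^{-n}J'$ is null for all $n$, which contradicts transitivity.
\end{proof}

\subsection{From the 1-d family to the Poincar\'e maps and the flows}
Convergence of measures is meant in the weak$^*$ sense. For a probability measure $\nu$ on $\Sigma$,
\begin{equation}\label{moment}
(\pi_\eps)_*\nu\le Am\quad\Longrightarrow\quad\int L_\eps^2\,d\nu\le2A\int_0^1(\log s)^2\,ds=4A.
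\end{equation}
For continuous $\varphi:\mathbb R^3\to\mathbb R$ and $\xi\in\Sigma\setminus\Gamma_\eps$ put
$$
\hat\varphi_\eps(\xi)=\int_0^{\tau_\eps(\xi)}\varphi(X_\eps^t\xi)\,dt.
$$
The next lemma says that a bound like \eqref{moment} lets us pass to the limit in spite of the singularity.

\begin{lemma}\label{limit}
Assume either that $\eps_k=\eps$ for all $k$, or that $\eps_k\to\eps=0$. Let $\lambda_k\to\lambda$ be probability measures on $\Sigma$ with $B:=\sup_k\int L_{\eps_k}^2\,d\lambda_k<\infty$. Then
$$
(F_{\eps_k})_*\lambda_k\to(F_\eps)_*\lambda\qquad\text{and}\qquad
\int\hat\varphi_{\eps_k}\,d\lambda_k\to\int\hat\varphi_\eps\,d\lambda
$$
for every continuous $\varphi$.
\end{lemma}
\begin{proof}
For each $N\ge1$ the continuous functions $\min\{L_{\eps_k},N\}$ converge uniformly to $\min\{L_\eps,N\}$. Letting $k\to\infty$ and then $N\to\infty$, we get $\int L_\eps^2\,d\lambda\le B$. In particular $\lambda(\Gamma_\eps)=0$.

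Let $\Psi_\eps$ stand for $\hat\varphi_\eps$, or for $u\circ F_\eps$ with $u\in C(\Sigma)$. By j) and the boundedness of $U$, we have $|\Psi_\eps|\le c(1+L_\eps)$ with $c$ independent of $\eps$. Take a continuous $\chi:[0,\infty]\to[0,1]$ equal to $1$ on $[0,N]$ and to $0$ on $[N+1,\infty]$. For large $k$ the function $\chi(L_{\eps_k})\Psi_{\eps_k}$ vanishes outside $\{L_\eps\le N+2\}$, a compact subset of $\Sigma\setminus\Gamma_\eps$. By \eqref{cont}, these functions converge uniformly to $\chi(L_\eps)\Psi_\eps$, which is continuous on $\Sigma$. So
$$
\int\chi(L_{\eps_k})\Psi_{\eps_k}\,d\lambda_k\to\int\chi(L_\eps)\Psi_\eps\,d\lambda.
$$
Since $1+s\le2s^2/N$ for $s\ge N$, removing the factor $\chi$ changes each of these integrals by at most $2cB/N$. Let $N\to\infty$.
\end{proof}

Let $e_{n,\xi}$ be the empirical measure given by $\int u\,de_{n,\xi}=\frac1n\sum_{j=0}^{n-1}u(F_\eps^j\xi)$. It is defined for all $n$ unless $\pi_\eps(\xi)$ is one of the countably many points whose orbit hits $O_\eps$.

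\begin{proposition}\label{section}
Each $F_\eps$ has exactly one invariant probability measure $\nu_\eps$ with $(\pi_\eps)_*\nu_\eps\ll m$, and this measure satisfies $(\pi_\eps)_*\nu_\eps\le Am$. For $m$-almost every $x$ and every $\xi\in\pi_\eps^{-1}(x)$,
\begin{equation}\label{generic}
e_{n,\xi}\to\nu_\eps\qquad\text{and}\qquad\sup_n\int L_\eps^2\,de_{n,\xi}<\infty.
\end{equation}
\end{proposition}
\begin{proof}
For existence we use the Krylov--Bogolyubov argument. Regard $m$ as a measure on the copy of $I$ in $\Sigma$, and put $\lambda_n=\frac1n\sum_{j=1}^nF^j_*m$. Then $F_*\lambda_n-\lambda_n\to0$, and $\pi_*\lambda_n\le Am$ by Proposition \ref{bounded}. Any limit point $\nu$ of $(\lambda_n)$ satisfies $\pi_*\nu\le Am$, and it is invariant by \eqref{moment} and Lemma \ref{limit}.

Let $u$ be a continuous function on $\Sigma$ or the function $L_\eps^2$. The upper and lower limits of $\int u\,de_{n,\xi}$ are $F$-invariant functions of $\xi$. They are constant on leaves: by c) if $u$ is continuous, and by d) if $u=L_\eps^2$. So they are $T$-invariant Borel functions of $x=\pi(\xi)$. By Lemma \ref{ergodic} they are equal to constants $c^+(u)$ and $c^-(u)$ for $m$-almost every $x$. Since $\pi_*\nu\ll m$ and $u$ is $\nu$-integrable, Birkhoff's theorem gives
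$$
c^+(u)=c^-(u)=\int u\,d\nu.
$$
For continuous $u$ the same reasoning applies to any invariant probability measure with absolutely continuous projection, which proves uniqueness. To obtain \eqref{generic}, let $u$ run through $L_\eps^2$ and a countable dense subset of $C(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By j) and \eqref{moment}, $0<\int\tau_\eps\,d\nu_\eps<\infty$. Define the probability measure $\mu_\eps$ by
\begin{equation}\label{mu}
\int\varphi\,d\mu_\eps=\frac{\int\hat\varphi_\eps\,d\nu_\eps}{\int\tau_\eps\,d\nu_\eps}.
\end{equation}

1) Fix $\eps$. Let $\xi$ satisfy \eqref{generic}, and let $t_n$ be the time of its $n$th return to $\Sigma$. By Lemma \ref{limit},
$$
\frac1n\int_0^{t_n}\varphi(X^s\xi)\,ds=\int\hat\varphi\,de_{n,\xi}\to\int\hat\varphi\,d\nu.
$$
The case $\varphi=1$ reads $t_n/n\to\int\tau\,d\nu$, so $t_n\to\infty$ and $t_{n+1}/t_n\to1$. As $\varphi$ is bounded on $U$, it follows that $\frac1t\int_0^t\varphi(X^s\xi)\,ds\to\int\varphi\,d\mu$. Being a limit of time averages, $\mu$ is invariant, and $\xi$ lies in its basin.

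The points of $\Sigma$ where \eqref{generic} fails form a set of zero area, because $\pi$ is a $C^1$ submersion. The orbits through them fill a set of zero volume, because the flow is $C^1$. The stable manifold of the saddle also has zero volume. By b), all other points of $U$ lie in the basin of $\mu$. Distinct measures have disjoint basins, so $\mu$ is the only SRB measure.

2) Suppose that $\eps_k\to0$ and $\nu_{\eps_k}\to\lambda$. Since $\pi_{\eps_k}\to\pi_0$ uniformly, we have $(\pi_0)_*\lambda\le Am$. By \eqref{moment} and Lemma \ref{limit}, $\lambda$ is $F_0$-invariant. Proposition \ref{section} gives $\lambda=\nu_0$. By compactness, $\nu_\eps\to\nu_0$ as $\eps\to0$. Lemma \ref{limit}, applied to $\varphi$ and to $1$, now shows that the numerator and the denominator in \eqref{mu} converge to their values at $\eps=0$.
\end{proof}

\begin{remark}
The proof does not need the $L^1$ convergence of the invariant densities \cite[Proposition 3.6]{BR}, but it yields it. Let $h_\eps$ be the density of $(\pi_\eps)_*\nu_\eps$, and let $\Pi_N$ denote averaging over the intervals of $\mathcal Q_N$. The measures $\pi_*\lambda_n$ in the proof of Proposition \ref{section} have densities $f\le A$ with $V(f)\le A$, so $\|f-\Pi_Nf\|_1\le AN^{-\alpha}$ by \eqref{grid}. This bound passes to their weak $L^1$ limit $h_\eps$. Moreover $\nu_\eps\to\nu_0$ implies $\Pi_Nh_\eps\to\Pi_Nh_0$. Hence $\limsup_{\eps\to0}\|h_\eps-h_0\|_1\le2AN^{-\alpha}$ for every $N$.
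\end{remark}

\begin{thebibliography}{99}

\bibitem{ABS} V. S. Afraimovich, V. V. Bykov and L. P. Shilnikov, \emph{On the origin and structure of the Lorenz attractor}, Dokl. Akad. Nauk SSSR 234 (1977), 336--339.

\bibitem{AS} J. F. Alves and M. Soufi, \emph{Statistical stability of geometric Lorenz attractors}, Fund. Math. 224 (2014), 219--231.

\bibitem{Ar1} V. Ara\'ujo, \emph{Finitely many physical measures for sectional-hyperbolic attracting sets and statistical stability}, arXiv:1901.10537.

\bibitem{Ar2} V. Ara\'ujo, \emph{On the statistical stability of families of attracting sets and the contracting Lorenz attractor}, arXiv:2006.12157.

\bibitem{AM} V. Ara\'ujo and I. Melbourne, \emph{Existence and smoothness of the stable foliation for sectional hyperbolic attractors}, Bull. Lond. Math. Soc. 49 (2017), 351--367.

\bibitem{APPV} V. Ara\'ujo, M. J. Pacifico, E. R. Pujals and M. Viana, \emph{Singular-hyperbolic attractors are chaotic}, Trans. Amer. Math. Soc. 361 (2009), 2431--2485.

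\bibitem{BR} W. Bahsoun and M. Ruziboev, \emph{On the statistical stability of Lorenz attractors with a $C^{1+\alpha}$ stable foliation}, Ergodic Theory Dynam. Systems 39 (2019); arXiv:1701.08601.

\bibitem{Bu} O. Butterley, \emph{An alternative approach to generalised BV and the application to expanding interval maps}, arXiv:1206.1136.

\bibitem{BM} O. Butterley and I. Melbourne, \emph{Disintegration of invariant measures for hyperbolic skew products}, arXiv:1503.04319.

\bibitem{FS} M. Fanaee and M. Soufi, \emph{Singular hyperbolic attractors are statistical stable}, arXiv:2010.02349.

\bibitem{GL} S. Galatolo and R. Lucena, \emph{Spectral gap and quantitative statistical stability for systems with contracting fibers and Lorenz-like maps}, arXiv:1507.08191.

\bibitem{GW} J. Guckenheimer and R. F. Williams, \emph{Structural stability of Lorenz attractors}, Publ. Math. Inst. Hautes \'Etudes Sci. 50 (1979), 59--72.

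\bibitem{K} G. Keller, \emph{Generalized bounded variation and applications to piecewise monotonic transformations}, Z. Wahrsch. Verw. Gebiete 69 (1985), 461--478.

\bibitem{KL} G. Keller and C. Liverani, \emph{Stability of the spectrum for transfer operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 28 (1999), 141--152.

\bibitem{Kl1} B. Kloeckner, \emph{Effective high-temperature estimates for intermittent maps}, arXiv:1704.00586.

\bibitem{Kl2} B. Kloeckner, \emph{Extensions with shrinking fibers}, arXiv:1812.08437.

\bibitem{LY} A. Lasota and J. A. Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. 186 (1973), 481--488.

\bibitem{LeY} F. Ledrappier and L.-S. Young, \emph{The metric entropy of diffeomorphisms. I}, Ann. of Math. 122 (1985), 509--539.

\bibitem{LiY} T.-Y. Li and J. A. Yorke, \emph{Ergodic transformations from an interval into itself}, Trans. Amer. Math. Soc. 235 (1978), 183--192.

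\bibitem{Li} C. Liverani, \emph{A footnote on expanding maps}, arXiv:1207.3982.

\bibitem{Lo} E. N. Lorenz, \emph{Deterministic nonperiodic flow}, J. Atmos. Sci. 20 (1963), 130--141.

\bibitem{Ry} M. Rychlik, \emph{Bounded variation and invariant measures}, Studia Math. 76 (1983), 69--80.

\bibitem{Tu} W. Tucker, \emph{A rigorous ODE solver and Smale's 14th problem}, Found. Comput. Math. 2 (2002), 53--117.

\bibitem{W} S. Wong, \emph{H\"older continuous derivatives and ergodic theory}, J. London Math. Soc. (2) 22 (1980), 506--520.

\end{thebibliography}
\end{document}
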